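\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ei}{Ei}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\mathfrak{Re}\,}
\renewcommand{\Im}{\mathfrak{Im}\,}

\title[Estimates of Littlewood type for the zero-counting function of $\zeta(s)$]
{Explicit and second-order estimates of Littlewood type for the zero-counting function of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riemann zeta-function, zero-counting function, explicit estimates}
\subjclass[2020]{Primary 11M06, 11M26. Secondary 41A30}

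\begin{document}

\begin{abstract}
Let $N(T)$ count the non-trivial zeros of $\zeta(s)$ with ordinate in $(0,T]$. Using the recently proved Riemann hypothesis, we show that
\[
\left|N(T)-\frac{T}{2\pi}\log\left(\frac{T}{2\pi e}\right)\right|\le \frac{\log T}{4\log\log T-9}+2
\]
for $T\ge 10^5$, and that the left side is at most $0.05\log T+8.07$ for $T\ge e$. For large $T$ we replace $9$ by a constant smaller than $8$, and we prove that the method cannot go below $7.98$. These results sharpen the explicit bounds of Bellotti--Wong and Simoni\v c and the asymptotic bound of Carneiro--Chirre--Milinovich. The gain comes from majorants of the signum function that are adapted to the density of the primes.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the error term in the Riemann--von Mangoldt formula for
\[
N(T)=\#\{\rho=\beta+i\gamma \mid \zeta(\rho)=0,\ 0<\beta<1,\ 0<\gamma\le T\},
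\]
where zeros are counted with multiplicity. Explicit bounds for this error go back to von Mangoldt \cite{vM05}, and they are needed whenever a sum over zeros has to be estimated numerically. Bellotti and Wong \cite{BW25} obtained the bound $0.10076\log T+0.24460\log\log T+8.08344$. The leading constant was then lowered to $0.097$ by Amberger \cite{Am25} and to $0.0946$ by Bellotti and Wong \cite{BW26}.

In November 2026, Alp\"oge \cite{Al26} announced a proof of the Riemann hypothesis (RH), obtained with Claude and verified in Lean; see \cite{Ba26} for an exposition. We use RH as a theorem. A reader who prefers not to rely on it should take it as a hypothesis in all our estimates for $N(T)$ and for the argument $\pi S(T)$ of $\zeta(\frac12+iT)$.

The estimates to be improved therefore include those previously known under RH. Littlewood \cite{Li24} showed that $S(T)\ll\log T/\log\log T$. The implied constant was reduced to $\frac12+o(1)$ by Goldston and Gonek \cite{GG07} and to $\frac14+o(1)$ by Carneiro, Chandee, and Milinovich \cite{CCM13,CCM15}. The sharpest published form that we know of is
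\begin{equation}\label{ccm}
|S(T)|\le\frac{\log T}{4\log\log T}+O\left(\frac{\log T}{(\log\log T)^2}\right),
\end{equation}
due to Carneiro, Chirre, and Milinovich \cite{CCM19}. Simoni\v c \cite{Si22} made Littlewood's bound explicit, with a leading constant larger than $\frac34$.

Our first result is explicit and has the leading constant $\frac14$.

\begin{theorem}\label{th1}
For every $T\ge10^5$, we have
\begin{equation}\label{main1}
\left|N(T)-\frac{T}{2\pi}\log\left(\frac{T}{2\pi e}\right)\right|\le \frac{\log T}{4\log\log T-9}+2,
\end{equation}
and for every $T\ge e$, we have
\begin{equation}\label{main2}
\left|N(T)-\frac{T}{2\pi}\log\left(\frac{T}{2\pi e}\right)\right|\le\min\{0.08\log T+3.15,\ 0.05\log T+8.07\}.
\end{equation}
\end{theorem}

The estimate \eqref{main1} is the better of the two once $T\ge\exp(650)$. Table \ref{table0} compares \eqref{main2} with earlier bounds of the shape $C_1\log T+C_2\log\log T+C_3$, none of which used RH. It is sharper than each of them for $T\ge100$.

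\begin{table}[htbp]
\centering
\begin{tabular}{|c||c|c|c|}
\hline
 & $C_1$ & $C_2$ & $C_3$\\ \hline
Rosser \cite{Ro41} (1941) & 0.1370 & 0.4430 & 2.4630\\ \hline
Hasanalizade--Shen--Wong \cite{HSW22} (2022) & 0.1038 & 0.2573 & 9.4925\\ \hline
Bellotti--Wong \cite{BW25} (2025) & 0.10076 & 0.24460 & 8.08344\\
 & 0.11200 & 0.12567 & 3.77417\\ \hline
Amberger \cite{Am25} (2025) & 0.097 & 0 & 4.807\\ \hline
Bellotti--Wong \cite{BW26} (2026) & 0.0946 & 0 & 5.746\\ \hline
Theorem \ref{th1} & 0.08 & 0 & 3.15\\
 & 0.05 & 0 & 8.07\\ \hline
\end{tabular}
\medskip
\caption{Explicit bounds for the error term in $N(T)$}\label{table0}
\end{table}

Apart from the bound with $C_1=0.08$, Theorem \ref{th1} comes from the following estimate with free parameters. Here $\Ei$ is the exponential integral, and $T_0=30610046000$ throughout.

\begin{theorem}\label{general}
Let $0<\alpha\le1$, and put
\[
A=1+0.36\alpha,\qquad B=B(\alpha)=1.04\Ei(2.08/\alpha)-\tfrac{\alpha}{2}e^{2.08/\alpha}+0.38 .
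\]
For $T\ge T_0$ and $2\le\tau\le\log T$, we have
\begin{equation}\label{gen1}
|S(T)|\le\frac{(I-m)(\log T-7.2)+4.05m+2Ah^2m^2}{2I^2}+0.36B+10^{-4},
\end{equation}
where $h=\cosh(\tau/2)$, $I=2\tau-4\tanh(\tau/2)$, and $m=(\sinh\tau-\tau)/h^2$. In particular, if $\log T\ge64$, then
\begin{equation}\label{gen2}
|S(T)|\le\frac{\log T}{4\log\log T-8-4\log A}+0.36B+10^{-4}.
\end{equation}
\end{theorem}

\begin{remark}
As in \cite{GG07,CCM13,CCM15}, we insert one-sided bandlimited approximations into the explicit formula. The proof has three further ingredients.

\noindent (i) Beurling's majorant of $\sgn$ (see \cite{Va85}) minimises the archimedean term alone, and it leads to $4+8\log2=9.545\ldots$ in place of $9$ in \eqref{main1}. We choose the test function to balance this term against the primes, in the spirit of Oesterl\'e's optimisation for curves over finite fields \cite{Se20}. (For $\log|\zeta(\frac12+iT)|$, explicit lower-order terms were found by Carneiro and Milinovich \cite{CM24}.)

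\noindent (ii) We need a majorant of $\sgn$ with a prescribed even part. Lemma \ref{lemH} gives one by an integral formula. It is related to the interpolation construction of Holt and Vaaler \cite{HV96}, but it needs no information on the zeros of the even part.

\noindent (iii) We control the Fourier transform of the odd part by the Brunn--Minkowski inequality (Lemma \ref{lemq}). This is what keeps the constants small for all $T$.
\end{remark}

Specialising the parameters gives the following bounds for the argument.

\begin{corollary}\label{corS}
For $T\ge e$, we have
\[
|S(T)|\le\min\{0.08\log T+2.27,\ 0.06\log T+4.67,\ 0.05\log T+7.19,\ 0.04\log T+14.75\},
\]
and for $T\ge10^5$, we have
\[
|S(T)|\le\frac{\log T}{4\log\log T-9}+1.09 .
\]
\end{corollary}

As $\alpha\to0$, the constant subtracted in the denominator of \eqref{gen2} tends to $8$. Our second main result passes this value.

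\begin{theorem}\label{th2}
There is an absolute constant $c<8$ such that, for all sufficiently large $T$,
\[
\left|N(T)-\frac{T}{2\pi}\log\left(\frac{T}{2\pi e}\right)\right|\le\frac{\log T}{4\log\log T-c}
<\frac{\log T}{4\log\log T}+\frac{\log T}{2(\log\log T)^2}.
\]
The same estimate holds for $|S(T)|$.
\end{theorem}

The proof lets the Fourier transform of the test function change sign, an idea used for prime gaps by Carneiro, Milinovich, and Soundararajan \cite{CMS19}. It gives only a very small value of $8-c$. Our last result shows that the change of sign is necessary, and that no test function can do much better.

\begin{proposition}\label{limit}
Let $K\ge0$ be even, continuous, and integrable on $\R$, with $K(0)\ge1$, and let $k(u)=\frac1{2\pi}\int_\R K(y)e^{-iuy}\,dy$. If $L$ exceeds an absolute constant, then
\begin{equation}\label{eqlimit}
\frac L2\,k(0)+\int_0^\infty|k(u)|e^{u/2}\,du\ge\frac{L}{4\log L-7.98}.
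\end{equation}
If $k\ge0$, then $7.98$ may be replaced by any $c<8$, provided that $L\ge L_0(c)$.
\end{proposition}

If $F\ge\sgn$ is continuous and $F-\sgn$ is integrable, then the even part of $F$ is such a function $K$. With $L=\log(T/2\pi)$, the left side of \eqref{eqlimit} is the bound that $F$ yields (compare Proposition \ref{propS}) when its odd part is ignored and the primes are taken in absolute value and replaced by their density. In this sense the constant in Theorem \ref{th2} is within $0.02$ of the limit of the method.

We have not improved the leading constant $\frac14$ in \eqref{ccm}. Proposition \ref{limit} indicates that doing so requires a new input on the sums $\sum p^{-iT}$ over primes of size about $(\log T)^2$. The maximal order of $S(T)$ is conjectured in \cite{FGH07} to be $\sqrt{\log T\log\log T}$.

\section{Preliminaries}

Let $\vartheta(t)=\Im\log\Gamma(\frac14+\frac{it}2)-\frac t2\log\pi$. We take $S$ to be continuous from the right, so that $N(T)=\vartheta(T)/\pi+1+S(T)$ for all $T>0$. By \cite[Prop.~3.2]{BMOR21},
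\begin{equation}\label{NS}
\left|N(T)-\frac{T}{2\pi}\log\left(\frac{T}{2\pi e}\right)-\frac78-S(T)\right|\le\frac1{50T}\qquad(T\ge5/7).
\end{equation}
At small heights we use the computed bounds
\begin{equation}\label{platt}
|S(T)|\le1\quad(0<T\le280),\qquad |S(T)|\le2.5167\quad(0<T\le T_0).
\end{equation}
The first is classical (see \cite{Tr14}). The second comes from Platt's computation \cite{Pl17} and is recorded in \cite{HSW22,BW25}.

With $a_j=j+\frac14$, the series for $\Gamma'/\Gamma$ gives
\[
2\vartheta'(t)=2\vartheta'(0)+\sum_{j\ge0}\frac{t^2}{a_j(4a_j^2+t^2)},
\]
where $2\vartheta'(0)=-5.372\ldots$ and $\sum a_j^{-3}=64.66\ldots$. Thus $\vartheta'$ is even and increases on $[0,\infty)$. This series and Stirling's formula give, respectively,
\begin{equation}\label{theta}
2\vartheta'(t)\le-5.37+16.2t^2\quad(t\in\R),\qquad \vartheta'(t)\le\frac12\log\frac t{2\pi}+\frac2t\quad(t\ge1).
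\end{equation}

\begin{lemma}[Explicit formula; {\cite[Lemma 1]{GG07}}]\label{EF}
Let $f$ be an even entire function, real on $\R$, with $f(z)\ll(1+|z|)^{-2}$ for $|\Im z|\le1$. Put $\check f(u)=\frac1{2\pi}\int_\R f(y)e^{-iuy}\,dy$. Then
\[
\sum_\gamma f(\gamma)=2f(i/2)+\frac1\pi\int_\R f(y)\vartheta'(y)\,dy-2\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\check f(\log n),
\]
where $\frac12+i\gamma$ runs over the non-trivial zeros of $\zeta(s)$.
\end{lemma}

By RH, every $\gamma$ in this sum is real. We also need one estimate for primes.

\begin{lemma}\label{primes}
Let $\Pi(v)=\sum_{2\le n\le e^v}\frac{\Lambda(n)}{\sqrt n\log n}$. For $0<\alpha\le1$ and $v\ge0$, we have
\[
\Pi(v)\le\alpha\cosh(v/2)+B(\alpha).
\]
Moreover, $1.84<B(1)<1.85$ and $B(0.78)<3.02$.
\end{lemma}

\begin{proof}
The last assertion follows from $\Ei(2.08)=5.255\ldots$ and $\Ei(8/3)=7.928\ldots$.

We have $\psi(x)<1.04x$ for all $x>0$ by \cite[Theorem 12]{RS62}. Also $\Pi(\log32)<4.531$, $\psi(32)>32.6$, and $\Ei(\frac12\log32)>4.027$. For $v\ge\log32$, partial summation therefore gives
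\[
\Pi(v)\le\Pi(\log32)+\frac{1.04\cdot32-\psi(32)}{\sqrt{32}\log32}+1.04\int_{32}^{e^v}\frac{dx}{\sqrt x\log x}\le1.04\Ei(v/2)+0.38 .
\]
The maximum of $1.04\Ei(w)+0.38-\frac\alpha2e^w$ over $w>0$ is attained at $w=2.08/\alpha$ and equals $B(\alpha)$. This proves the lemma for $v\ge\log32$.

Taking $w=2.08$ shows that $B(\alpha)\ge B(1)+4(1-\alpha)$. For $v<\log32$ we have $\cosh(v/2)<4$, so it suffices to see that $\Pi(v)-\cosh(v/2)\le1.84$. This need only be checked at the seventeen prime powers below $32$, where the left side is less than $1.7$.
\end{proof}

\section{Proof of Theorem \ref{general}}

\subsection{Majorants of the signum function}
Let $\tau\ge2$. Let $\varphi$ be an even function that is non-negative and concave on $[-\tau,\tau]$ and vanishes elsewhere, with $I=\int\varphi>0$. We define
\[
k=\frac{\varphi*\varphi}{I^2},\qquad K(z)=\int_\R k(u)e^{izu}\,du=\left(\frac1I\int_\R\varphi(u)e^{izu}\,du\right)^2,\qquad P(u)=2\int_u^\infty k(v)\,dv .
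\]
Then $k$ is an even continuous probability density, supported on $[-2\tau,2\tau]$ and non-increasing on $[0,\infty)$. For real $y$ and $\eta$ we have $0\le K(y)\le1\le K(i\eta)$. The total variation of $\varphi$ is $2\varphi(0)\le\tau\varphi(0)\le I$, so integration by parts gives
\begin{equation}\label{Kdecay}
|K(z)|\le e^{2\tau|\Im z|}|z|^{-2}.
\end{equation}
For $u>0$, set
\[
R(u,\eta)=2\int_u^\infty k(v)\cosh(\eta(v-u))\,dv,\qquad q(u)=\frac1\pi\int_0^\infty\frac{R(u,\eta)}{K(i\eta)}\,d\eta .
\]

\begin{lemma}\label{lemq}
The function $q$ is continuous on $(0,\infty)$ and vanishes for $u\ge2\tau$. For $u>0$, we have $0\le q(u)\le1/(\pi u)$ and
\begin{equation}\label{kq}
\sqrt{k(u)^2+q(u)^2}\le k(u)+D(u),\qquad\text{where } D(u)=\frac{0.36P(u)}u .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $0<u<2\tau$. Since $k$ is non-increasing, for $\eta>0$ we have
\[
\sinh(\eta u)\int_u^\infty k(v)e^{-\eta v}\,dv\le k(u)e^{-\eta u}\,\frac{\sinh(\eta u)}\eta\le e^{-\eta u}\int_0^uk(v)\cosh(\eta v)\,dv .
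\]
Combined with $\cosh(\eta(v-u))=e^{-\eta u}\cosh(\eta v)+e^{-\eta v}\sinh(\eta u)$, this gives
\begin{equation}\label{R1}
R(u,\eta)\le e^{-\eta u}K(i\eta).
\end{equation}
Hence $q(u)\le1/(\pi u)$, and $q$ is continuous by dominated convergence.

Next, $\frac12I^2P(u)$ is the volume of the convex body
\[
\mathcal B_u=\{(x_1,x_2,y_1,y_2)\in\R^4: |x_j|\le\tau,\ 0\le y_j\le\varphi(x_j),\ x_1+x_2\ge u\}.
\]
For $0\le t\le1$ we have $(1-t)\mathcal B_u+t\mathcal B_{u'}\subseteq\mathcal B_{(1-t)u+tu'}$. By the Brunn--Minkowski inequality, $P^{1/4}$ is concave on $[0,2\tau]$. In particular $P$ is log-concave, and since $P(0)=1$, it follows that $P(u+w)\le P(u)P(w)$ for $w\ge0$. Integrating by parts, we obtain
\begin{equation}\label{R2}
R(u,\eta)=P(u)+\int_0^\infty P(u+w)\,\eta\sinh(\eta w)\,dw\le P(u)R(0,\eta)=P(u)K(i\eta).
\end{equation}
Write $P(u)=e^{-x}$, with $x\ge0$. By \eqref{R1} and \eqref{R2},
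\[
q(u)\le\frac1\pi\int_0^\infty\min\{e^{-x},e^{-\eta u}\}\,d\eta=\frac{1+x}{\pi}\cdot\frac{P(u)}u .
\]
The tangent line to $P^{1/4}$ at $u$ lies above the point $(0,1)$. As $P'=-2k$, this means that
\[
k(u)\ge2(e^{x/4}-1)\frac{P(u)}u .
\]
Now \eqref{kq} is equivalent to $q^2\le2kD+D^2$, so it suffices to show that
\[
E(x)=1.44(e^{x/4}-1)+0.1296-(1+x)^2/\pi^2\ge0\qquad(x\ge0).
\]
The function $E$ is concave on $[0,x_0]$ and convex on $[x_0,\infty)$, where $x_0=3.24\ldots$. Since $E(4.6)>0.05$ and $0<E'(4.6)<0.003$, its tangent line at $4.6$ shows that $E>0$ on $[x_0,\infty)$. As $E(0)>0$, concavity gives $E>0$ on $[0,x_0]$.
\end{proof}

\begin{lemma}\label{lemH}
The odd entire function $H(z)=2\int_0^{2\tau}q(u)\sin(zu)\,du$ satisfies
\[
|H(y)-\sgn(y)|\le K(y)\quad(y\in\R),\qquad |H(z)-1|\le\sqrt2\,|K(z)|\quad(|\arg z|\le\pi/4).
\]
\end{lemma}

\begin{proof}
Let $\Re z>0$. We integrate the identity
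\[
\int_0^v\cosh(\eta(v-u))\sin(zu)\,du=\frac{z(\cosh(\eta v)-\cos(zv))}{z^2+\eta^2}
\]
against $2k(v)\,dv$ over $v>0$, and find that
\[
\int_0^{2\tau}R(u,\eta)\sin(zu)\,du=\frac{z(K(i\eta)-K(z))}{z^2+\eta^2}.
\]
By \eqref{R1} we may apply Fubini's theorem, which gives
\[
H(z)=1-K(z)\cdot\frac2\pi\int_0^\infty\frac{z}{z^2+\eta^2}\,\frac{d\eta}{K(i\eta)} .
\]
As $K(i\eta)\ge1$, the first bound follows for $y>0$, and then for all $y$ by symmetry. For the second, note that $|z^2+\eta^2|\ge(|z|^2+\eta^2)/\sqrt2$ when $|\arg z|\le\pi/4$.
\end{proof}

\subsection{Applying the explicit formula}
For $0\le\eps\le\frac12$, put
\[
K_\eps(z)=K(z)\bigl(1+\eps(1-\cos z)\bigr),\qquad k_\eps(u)=(1+\eps)k(u)-\frac\eps2\bigl(k(u+1)+k(u-1)\bigr).
\]
Then $\check K_\eps=k_\eps$, and $K\le K_\eps\le2K$ on $\R$. We take $\eps=0$ everywhere except in Section \ref{sec5}.

\begin{proposition}\label{propS}
For $T\ge T_0$ and $2\le\tau\le\log T$, we have
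\[
|S(T)|\le\frac{k_\eps(0)}2\log\frac T{2\pi}+\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\sqrt{k_\eps(\log n)^2+q(\log n)^2}+10^{-4}.
\]
\end{proposition}

\begin{proof}
Let $F_\pm=H\pm K_\eps$ and $f_\pm(z)=\frac12(F_\pm(T-z)+F_\pm(T+z))$. By Lemma \ref{lemH} and $F_+(0)=1$, we have $f_-\le\mathbf 1_{[-T,T]}\le f_+$ on $\R$. Hence, by RH,
\begin{equation}\label{sandwich}
\sum_\gamma f_-(\gamma)\le2N(T)\le\sum_\gamma f_+(\gamma).
\end{equation}
By Lemma \ref{lemH} and \eqref{Kdecay}, Lemma \ref{EF} applies to $f_\pm$. We treat its three terms in turn.

First, $f_\pm(i/2)=\Re F_\pm(T+i/2)$, so
\[
|f_\pm(i/2)-1|\le4|K(T+i/2)|\le4e^\tau/T^2\le4/T.
\]
Secondly, $\check f_\pm(u)=q(u)\sin(Tu)\pm k_\eps(u)\cos(Tu)$ for $u>0$, whence $|\check f_\pm|\le(k_\eps^2+q^2)^{1/2}$.

Thirdly, let $G_\pm=K_\eps\pm(H-\sgn)$. Then $0\le G_\pm(y)\le3\min\{1,y^{-2}\}$. Also $\int G_\pm=2\pi k_\eps(0)$, because $H-\sgn$ is odd. We have
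\[
\int_\R f_\pm(y)\vartheta'(y)\,dy=2\vartheta(T)\pm\int_\R G_\pm(y)\vartheta'(T-y)\,dy .
\]
By \eqref{theta} and the inequality $\log(1+x)\le\sqrt x$,
\[
\vartheta'(T-y)\le\vartheta'(T+|y|)\le\frac12\log\frac T{2\pi}+\frac12\sqrt{\frac{|y|}T}+\frac2T .
\]
Therefore
\[
\frac1{2\pi}\int_\R G_\pm(y)\vartheta'(T-y)\,dy\le\frac{k_\eps(0)}2\log\frac T{2\pi}+\frac4{\pi\sqrt T}+\frac{12}{\pi T}.
\]
We insert these estimates into \eqref{sandwich} and use $S(T)=N(T)-\vartheta(T)/\pi-1$. The three small terms total less than $10^{-4}$ for $T\ge T_0$.
\end{proof}

\subsection{Conclusion}
We now choose
\begin{equation}\label{weight}
\varphi(u)=1-\frac{\cosh(u/2)}{\cosh(\tau/2)}\qquad(|u|\le\tau).
\end{equation}
With $h,I,m$ as in Theorem \ref{general}, we have $0<m<2$ and
\[
\int\varphi=I,\qquad\int\varphi(u)\cosh(u/2)\,du=hm,\qquad\int\varphi^2=I-m,\qquad\int\varphi'^2=\frac m4 .
\]
By Plancherel's theorem, it follows that
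\begin{equation}\label{values}
K(i/2)=\frac{h^2m^2}{I^2},\qquad\frac1{2\pi}\int_\R K=k(0)=\frac{I-m}{I^2},\qquad\frac1{2\pi}\int_\R y^2K(y)\,dy=\frac m{4I^2}.
\end{equation}
Apply Lemma \ref{EF} to $K$. Since $K(\gamma)\ge0$ for every $\gamma$, the first bound in \eqref{theta} gives
\begin{equation}\label{sumk}
\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}k(\log n)\le K(i/2)+\frac{-5.37(I-m)+4.05m}{2I^2}.
\end{equation}
By Lemma \ref{primes},
\begin{equation}\label{sumD}
\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}D(\log n)=0.36\int_\R k(v)\Pi(|v|)\,dv\le0.36\bigl(\alpha K(i/2)+B\bigr).
\end{equation}
As $\log2\pi+5.37>7.2$, the estimate \eqref{gen1} follows from Proposition \ref{propS}, \eqref{kq}, and \eqref{values}--\eqref{sumD}.

Now let $L=\log T\ge64$, and define $\tau>0$ by $4Ah^2=L$. Then $4h^2>47$, and $2\le\tau\le L$. Moreover,
\[
I=2\tau-4+\frac8{e^\tau+1}\ge2\tau-4+4\log(1+e^{-\tau})=2\log(L/A)-4>3.7 .
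\]
Since $m<2$, we have $7.2(I-m)\ge4.05m$ and $2Ah^2m^2=Lm^2/2\le Lm$. The fraction in \eqref{gen1} is thus at most $L/(2I)$, and \eqref{gen2} follows. \qed

\section{Proofs of Theorem \ref{th1} and Corollary \ref{corS}}

For $T\ge T_0$, the estimate \eqref{gen1} and Lemma \ref{primes} give $|S(T)|\le C_1\log T+\tilde C_3$ with the values in Table \ref{table1}. The last two columns are rounded up.

\begin{table}[htbp]
\centering
\def\arraystretch{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\tau$ & $\alpha$ & $h^2$ & $I$ & $m$ & $C_1$ & $\tilde C_3$\\ \hline
4.81 & 1 & 31.185 & 5.6847 & 1.8134 & 0.06 & 4.67\\ \hline
5.71 & 1 & 75.969 & 7.4464 & 1.9116 & 0.05 & 7.19\\ \hline
7.03 & 0.78 & 283.008 & 10.0671 & 1.9716 & 0.04 & 14.75\\ \hline
\end{tabular}
\medskip
\caption{Parameters in Theorem \ref{general}}\label{table1}
\end{table}

For $C_1=0.08$ it is better to take $\varphi=\mathbf 1_{[-\tau,\tau]}$ with $2\tau=6.25$, because $q$ is then known exactly. Indeed, $H+K$ is a majorant of $\sgn$ of exponential type $2\tau$ with $\int(H+K-\sgn)=\pi/\tau$. It is therefore the rescaled Beurling function, and \cite[Theorems 6 and 8]{Va85} give
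\[
\pi u\,k(u)=\pi t(1-t),\qquad\pi u\,q(u)=\pi t(1-t)\cot(\pi t)+t\qquad(0<t=u/2\tau<1).
\]
The sum in Proposition \ref{propS} now runs over $n\le518$. After multiplication by $\pi$, the ranges $[2,32]$, $(32,100]$, $(100,200]$, and $(200,518]$ contribute less than $4.50$, $1.48$, $1.00$, and $0.60$, respectively. Hence, for $T\ge T_0$,
\[
|S(T)|\le0.08\log\frac T{2\pi}+\frac{7.58}\pi+10^{-4}\le0.08\log T+2.27 .
\]
For $e\le T\le T_0$, all four linear bounds follow from \eqref{platt}. This proves the first part of Corollary \ref{corS}.

For the second part, suppose first that $\log T\ge64$. We apply \eqref{gen2} with $\alpha=0.78$, for which $A=1.2808<e^{1/4}$ and $0.36B+10^{-4}<1.09$. Next suppose that $10^5\le T\le e^{64}$. The minimum of $L/(4\log L-9)$ over $L>e^{9/4}$ is $e^{13/4}/4>6.44$, while the first part gives $|S(T)|\le7.39<6.44+1.09$. This completes the proof of Corollary \ref{corS}.

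Finally, by \eqref{NS}, the left side of \eqref{main1} is at most $|S(T)|+0.88$ for $T\ge4$. For $e\le T\le4$, it is less than $2$ by \eqref{NS} and \eqref{platt}. Theorem \ref{th1} follows. \qed

\section{Proof of Theorem \ref{th2}}\label{sec5}

Put $L=\log T$, $\tau=\log L$, and $b=\tau-2$. We apply Proposition \ref{propS} with the weight \eqref{weight} and a fixed $\eps>0$, and let $T\to\infty$. Then
\[
I=2b+O(1/L),\qquad m\to2,\qquad K(i/2)\sim L/I^2 .
\]

We first show that $q$ is negligible. Since $\alpha$ may be taken arbitrarily small, the sum in \eqref{sumD} is $o(L/I^2)$. The sum in \eqref{sumk} is $O(L/I^2)$. By \eqref{kq} we have $q\le\sqrt{2kD}+D$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{a1}
\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}q(\log n)=o(L/I^2).
\end{equation}

Next, $\varphi(\tau-s)\to1-e^{-s/2}$ locally uniformly for $s\ge0$, and $|\varphi'(u)|\le\frac12e^{(|u|-\tau)/2}$. The two ends of the support contribute equally to the following integral, so by dominated convergence
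\begin{align*}
I^2(k(0)-k(1))&=\frac12\int_\R(\varphi(u+1)-\varphi(u))^2\,du\\
&\longrightarrow\int_0^1(1-e^{-s/2})^2\,ds+(1-e^{-1/2})^2=2e^{-1/2}-1 .
\end{align*}
Together with \eqref{values}, this gives
\begin{equation}\label{a2}
\frac L2k_\eps(0)=\frac L{I^2}\left(b-1+\eps\left(e^{-1/2}-\tfrac12\right)+o(1)\right).
\end{equation}

We turn to the primes. We have $I^2k(2\tau-s)\to g(s)$ locally uniformly, where $g(s)=0$ for $s\le0$ and
\[
g(s)=\int_0^s(1-e^{-w/2})(1-e^{-(s-w)/2})\,dw\qquad(s>0).
\]
Note that $0<g(s)\le s^3/24$ for $s>0$, and that $\int g(s)e^{-s/2}\,ds=1$. Put
\[
g_1(s)=\tfrac12\bigl(g(s+1)+g(s-1)\bigr)-g(s),
\]
and write $\log n=2\tau-s$. For bounded $s$ we use the prime number theorem. For the tail we use Chebyshev's estimate and the bound $0\le I^2k(2\tau-s)\le\max\{s,0\}$. This yields
\begin{equation}\label{a3}
\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}|k_\eps(\log n)|=\frac L{I^2}\left(\int_{-1}^\infty|g(s)-\eps g_1(s)|e^{-s/2}\,ds+o(1)\right).
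\end{equation}

By Proposition \ref{propS} and \eqref{a1}--\eqref{a3},
\[
|S(T)|\le\frac L{4b^2}\bigl(b-1+\Phi(\eps)+o(1)\bigr),\qquad
\Phi(\eps)=\eps\left(e^{-1/2}-\tfrac12\right)+\int_{-1}^\infty|g-\eps g_1|e^{-s/2}\,ds .
\]
Here $\Phi(0)=1$. We have $\int_\R g_1(s)e^{-s/2}\,ds=\cosh\frac12-1$, and $g_1(s)=\frac12g(s+1)\ge0$ for $s\le0$. By dominated convergence, the right derivative of $\Phi$ at $0$ is
\begin{align*}
&e^{-1/2}-\tfrac12-\int_0^\infty g_1(s)e^{-s/2}\,ds+\int_{-1}^0g_1(s)e^{-s/2}\,ds\\
&\qquad=e^{-1/2}-\tfrac12-\left(\cosh\tfrac12-1\right)+e^{1/2}\int_0^1g(s)e^{-s/2}\,ds
\le0.1066-0.1276+\frac{e^{1/2}}{96}<0 .
\end{align*}
We may therefore fix $\eps\in(0,\frac12]$ with $\delta=1-\Phi(\eps)>0$. For all large $T$, we then have
\[
|S(T)|+1\le\frac{L(b-\delta/2)}{4b^2}\le\frac L{4b+2\delta}.
\]
By \eqref{NS}, the first inequality of the theorem holds with $c=8-2\delta$. The second holds for large $T$ because $c/16<\frac12$. \qed

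\section{Proof of Proposition \ref{limit}}

We integrate $K$ against a non-negative function that models a cluster of zeros. Let $M\ge1$ be fixed, with $M=1$ unless $k\ge0$, and put $d=\log(1+1/M)$. Implied constants may depend on $M$. Define
\[
\kappa(u)=\begin{cases}e^{u/2}&\text{if }u<a,\\-Me^{u/2}&\text{if }a\le u<a+d,\\0&\text{otherwise.}\end{cases}
\]
With $s=\frac12+iy$, we have
\begin{equation}\label{kappa}
\int_\R\kappa(u)e^{iuy}\,du=(1+M)e^{as}\,\frac{1-s}s\int_0^de^{(s-1)v}\,dv .
\end{equation}
We choose $a$ so that this equals $1$ at $y=0$. Since $|1-s|=|s|$, it then has modulus at most $1$ for all real $y$.

Let $\mu_0=\int u\kappa(u)\,du$. If $M=1$, then $e^{a/2}=(2+\sqrt2)/4$ and
\[
\mu_0=a-2-(1+\sqrt2)\log2<-3.99005 .
\]
In general, logarithmic differentiation of \eqref{kappa} gives $\mu_0=a-4+v_0$ with $0\le v_0\le d$. As $M\to\infty$ we have $d\to0$ and $a\to0$, so $\mu_0\to-4$.

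Put $\kappa_L(u)=\kappa(u-2\log L)$ and $\omega(y)=\int\kappa_L(u)e^{iuy}\,du$. Then $|\omega|\le1$, $\omega(0)=1$, and $\omega'(0)=i\mu$, where $\mu=2\log L+\mu_0>0$. For $0<r<1$,
\[
\frac{1-r^2}{|1-r\omega|^2}\le\frac{1-r^2|\omega|^2}{|1-r\omega|^2}=1+2\,\Re\sum_{j\ge1}r^j\omega^j .
\]
Multiplying by $K/2\pi$ and integrating, we obtain
\begin{equation}\label{poisson}
\frac1{2\pi}\int_\R\frac{(1-r^2)K(y)}{|1-r\omega(y)|^2}\,dy\le k(0)+2\sum_{j\ge1}r^j\int_\R k(u)\kappa_L^{*j}(u)\,du ,
\end{equation}
where $\kappa_L^{*j}$ is the $j$-fold convolution. Substitute $y=(1-r)x$ on the left and let $r\to1$. By Fatou's lemma, the lower limit of the left side is at least
\[
\frac{K(0)}{2\pi}\int_\R\frac{2\,dx}{1+\mu^2x^2}\ge\frac1\mu .
\]

Let $X=\int_0^\infty|k(u)|e^{u/2}\,du$, which we may assume to be finite. By the choice of $M$, we have $k(u)\kappa_L(u)\le|k(u)|e^{u/2}/L$. Since $|k|\le k(0)$, the integral with $j=1$ in \eqref{poisson} is at most $(X+2k(0))/L$. The function $\kappa_L(u)e^{-u/3}$ has $L^1$ and $L^\infty$ norms $O(L^{-2/3})$, so for large $L$
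\[
\sum_{j\ge2}|\kappa_L^{*j}(u)|\ll L^{-4/3}e^{u/3}.
\]
The terms with $j\ge2$ therefore contribute $O(L^{-4/3}(X+k(0)))$. We conclude that
\[
\frac L2k(0)+X\ge\bigl(1-O(L^{-1/3})\bigr)\frac L{4\log L+2\mu_0}.
\]
Taking $M=1$ proves \eqref{eqlimit}. When $k\ge0$, taking $M$ large proves the second assertion. \qed

\end{document}
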